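\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theo1}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\oo{\mathcal{O}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Borel orbit closures in spherical double flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of two flag varieties of a reductive group $G$, spherical for the diagonal action. We prove in every characteristic that the Borel orbit closures in $X$ are normal and Cohen--Macaulay, with rational or $F$-rational singularities, unless $X$ has a factor in one of two explicit families of types B and C. Every member of these families contains a non normal orbit closure. For $G$ simply laced there is no exception.
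\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ and let $B$ be a Borel subgroup. The $B$-orbit closures in a flag variety $G/P$ are normal, Cohen--Macaulay and admit rational resolutions (see \cite[Chapter 3]{BK}). These properties fail for general \emph{spherical varieties}, the normal $G$-varieties with finitely many $B$-orbits, and one would like to know when they survive. Achinger and Perrin \cite{AP} established them for $X=G/P_1\times G/P_2$ when $G$ is simply laced and both parabolic subgroups are cominuscule. They asked whether the second assumption can be removed, and they found a non normal orbit closure for $G={\rm Sp}_6$.

We treat all spherical products of two flag varieties, in all types and all characteristics. Such a variety is the product of its \emph{simple factors}, one for each simple factor of $G$.

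\begin{theo1}\label{main}
Let $X=G/P_1\times G/P_2$ be spherical. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item All $B$-orbit closures in $X$ are normal.
\item All $B$-orbit closures in $X$ are normal and Cohen--Macaulay, have rational singularities if ${\rm char}\,k=0$, and are $F$-rational if ${\rm char}\,k>0$.
\item No simple factor of $X$ is, up to the order of the two terms, one of
\[
\begin{array}{ll}
{\rm LG}(n,2n)\times{\rm LG}(n,2n) & \text{in type $C_n$, with $n\geq3$},\\[2pt]
\mathcal Q^{2n-1}\times{\rm OG}(i,2n+1) & \text{in type $B_n$, with $2\leq i\leq n-1$}.
\end{array}
\]
\end{enumerate}
In particular {\rm(ii)} always holds if $G$ is simply laced.
\end{theo1}

Here $\mathcal Q^{2n-1}$ is the smooth quadric, and LG and OG are the Lagrangian and orthogonal Grassmannians. Under (iii), rational resolutions exist in characteristic $0$ and, for a given root system, in all but finitely many positive characteristics (Corollary \ref{cor-res}). In the remaining characteristics we obtain $F$-rationality but do not construct a resolution of every orbit closure. This is the only part of the question of \cite{AP} that we leave open.

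The \emph{weak order} is generated by moving orbit closures with the root subgroups $U_{-\a}$, for $\a$ simple. We add one more group: the subgroup $U_\theta$ of the highest root, acting on the first factor of $X$ only. It is normalised by $B$ and plays the role of the affine simple root. Let $G$ be simple, let $A$ be any of these groups, let $Y$ be a $B$-orbit closure which is not $A$-stable, and put $Y'=\overline{AY}$. The proof rests on two facts:
\begin{enumerate}[(a)]
\item if $P_1$ is minuscule, then the action map $A\times Y\to Y'$ is birational (Theorem \ref{theo-bir});
\item if this map is birational and $Y'$ has the properties in (ii), then the locus where $Y$ fails to have them is $A$-stable (Proposition \ref{prop-sweep}).
\end{enumerate}
By descending induction on $\dim Y$, this locus is stable under $B$ and all the groups $A$. These generate $G\times G$, so the locus is empty. By the classification of Littelmann \cite{Li} and Stembridge \cite{St}, the only simple factors allowed by (iii) with no minuscule term are the products of two odd quadrics. There (a) can fail for one series of orbit closures, which we degenerate to toric varieties.

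The descending induction goes back to Seshadri's proof of the normality of Schubert varieties and was developed by Brion \cite{Br1,Br2}. Brion's criterion \cite[Theorem 2]{Br2} requires that $Y$ contain no $G$-orbit (see also \cite[Section 3, Remark 3]{Br2}); the extra group removes this restriction in our setting. The proof of (b) adapts the arguments of Brion and, for $F$-rationality, those of Larson \cite{La} on multiplicity-free subvarieties of flag varieties. Fact (a) extends the absence of edges of type N proved in \cite{AP} for cominuscule pairs. Products of two Grassmannians were first treated by Bobi\'nski and Zwara \cite{BZ} using quivers; see also \cite{KR}. Unlike \cite{AP}, we make no use of the minimal orbits of the weak order. They need not be products of Schubert cells, even in type D (Remark \ref{rem-min}).

Section \ref{sec-weights} proves a saturation property for the weights of $B$-orbits. We deduce (a) from it in Section \ref{sec-weak}, and prove (b) in Section \ref{sec-sing}. Section \ref{sec-quad} deals with odd quadrics. The implication (iii)$\Rightarrow$(ii) is proved in Section \ref{sec-proof}, and the non normal orbit closures are constructed in Section \ref{sec-exa}.

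\tableofcontents

\section{Weights of $B$-orbits}\label{sec-weights}

In Sections \ref{sec-weights} to \ref{sec-quad}, the group $G$ is simple and simply connected unless otherwise stated. Stabilisers, images of groups and fixed loci are scheme-theoretic. Parabolic subgroups, orbits and orbit closures are reduced.

Write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the roots of $B$ and the simple roots, numbered as in Bourbaki. We assume $B\subset P_i$. Let $I_i$ be the set of indices of the simple roots outside the Levi subgroup of $P_i$, and let $\varpi_{P_i}$ be the sum of the corresponding fundamental weights. The $T$-fixed points $z_\lambda$ of $G/P_i$ are indexed by the Weyl group orbit of $\varpi_{P_i}$, and $U_\b$ fixes $z_\lambda$ if and only if $(\lambda,\b)\geq0$. We call $P_i$ \emph{minuscule} if $|\scal{\varpi_{P_i},\b^\vee}|\leq1$ for all $\b\in\Phi$; this includes $P_i=G$.

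For a $B$-variety $Z$, let $\Lambda(Z)$ be the lattice of weights of the $B$-eigenvectors in $k(Z)$. For an orbit $Bx$, this is the group of characters of $B$ which are trivial on $B_x$.

\subsection{Classification}

In the next two lemmas $G$ is any connected reductive group, and $X=G/P_1\times G/P_2$ need not be spherical.

\begin{lemm}\label{lem-char}
The lattice $\Lambda(X)$ and the sphericity of $X$ do not depend on $k$.
\end{lemm}

\begin{proof}
Every $B$-eigenvector in $k(X)$ is a quotient of two $B$-eigenvectors in $H^0(X,\mathcal L)$ for some linearised line bundle $\mathcal L$. This module is a tensor product of two dual Weyl modules, so it has a good filtration by Mathieu's theorem \cite[Section 4.2]{BK}. The dimension of its space of $B$-eigenvectors of weight $\nu$ is thus the multiplicity of the Weyl character of $\nu$ in a product of two Weyl characters, which is independent of $k$. Finally, $X$ is spherical if and only if $k(X)^B=k$ \cite[Section 2]{Kn}, that is, if and only if all these dimensions are at most $1$.
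\end{proof}

\begin{lemm}\label{lem-dim}
Assume that some $B$-orbit $\oo\subset X$ satisfies $\rk\Lambda(\oo)=\rk\Phi$. Then for each irreducible component $\Theta$ of $\Phi$, the corresponding simple factor $X_\Theta$ has dimension at least $|\Theta^+|+\rk\Theta$.
\end{lemm}

\begin{proof}
We have $\rk\Lambda(\oo)\leq\rk\Lambda(X)$, as for any $B$-stable subvariety of a $G$-variety \cite[Section 2]{Kn}. Hence $\Lambda(X_\Theta)\subset\mathbb Z\Theta$ has rank $\rk\Theta$. By Lemma \ref{lem-char} we may assume ${\rm char}\,k=0$. The local structure theorem \cite[Theorem 4.7]{Ti} gives a parabolic subgroup $P$, whose Levi roots are orthogonal to $\Lambda(X_\Theta)$, such that $\dim X_\Theta\geq\dim R_u(P)+\rk\Lambda(X_\Theta)$. Here $P$ has to be a Borel subgroup.
\end{proof}

By Lemma \ref{lem-char}, the classification in \cite{St} is valid over $k$. We need the following part of it.

\begin{theo}[Stembridge]\label{theo-list}
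Assume that $X$ is spherical and $P_1,P_2\neq G$. Up to exchanging $P_1$ and $P_2$ and applying a diagram automorphism, one of the following holds.
\begin{itemize}
\item Type $A_n$, and $|I_1|=1$.
\item Type $B_n$ or $C_n$, and $(I_1,I_2)$ is $(\{1\},\{i\})$ or $(\{n\},\{n\})$.
\item Type $D_n$, and either $I_1=\{1\}$, or $I_1=\{n\}$ and $I_2$ is one of $\{2\}$, $\{3\}$, $\{1,2\}$, $\{n-1\}$, $\{n\}$, $\{1,n-1\}$, $\{1,n\}$, $\{n-1,n\}$.
\item Type $E_6$, $I_1=\{1\}$, and $I_2$ is $\{1,6\}$ or $\{i\}$ with $i\neq4$.
\item Type $E_7$, $I_1=\{7\}$, and $I_2$ is $\{1\}$, $\{2\}$ or $\{7\}$.
\end{itemize}
\end{theo}

Thus, up to exchanging $P_1$ and $P_2$, condition (iii) of Theorem \ref{main} leaves two cases:
\begin{itemize}
\item[(M)] $X$ is spherical and $P_1$ is minuscule;
\item[(Q)] $G$ has type $B_n$ with $n\geq2$, and $X=\mathcal Q^{2n-1}\times\mathcal Q^{2n-1}$.
\end{itemize}

\subsection{Saturation}

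We recall two facts on diagonalisable group schemes.
\begin{itemize}
\item[(D1)] An extension of a diagonalisable group by a unipotent group splits. A diagonalisable subgroup of a smooth connected solvable group lies in a maximal torus \cite[Theorems 16.26 and 16.27]{Mi}.
\item[(D2)] For $D\subset T$, the connected centraliser $G^D$ is reductive, and its roots are the roots trivial on $D$. The fixed locus $(G/P)^D$ is smooth, and its tangent spaces are the $D$-invariants of those of $G/P$ \cite[A.8.10 and A.8.12]{CGP}.
\end{itemize}
Each component of $(G/P)^D$ is a flag variety of $G^D$. Indeed, it contains a $T$-fixed point, whose $G^D$-orbit is closed and has the same tangent space. We write $B^D=B\cap G^D$.

\begin{prop}\label{prop-sat}
Assume {\rm(M)} or {\rm(Q)}. Let $\oo$ be a $B$-orbit in $X$ and let $\b$ be a root, assumed long in case {\rm(Q)}. If a nonzero multiple of $\b$ lies in $\Lambda(\oo)$, then so does $\b$.
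\end{prop}

\begin{proof}
By (D1) there is $x\in\oo$ with $B_x=U_x\rtimes D$, where $D=T_x$. Let $S$ be the torus $D^0_\red$. The groups $G^D\subset G^S$ have root systems
\[
\Psi=\Phi\cap\Lambda(\oo)\quad\text{and}\quad\Phi'=\Phi\cap(\Lambda(\oo)\otimes\mathbb Q).
\]
Let $X_D\subset X_S$ be the components of $X^D$ and $X^S$ through $x$. They are products of two flag varieties of $G^D$ and $G^S$, and the orbits $B^Dx$ and $B^Sx$ both have lattice $\Lambda(\oo)$. The centre of $G^D$ acts trivially on $X_D$, so it lies in $D$. Therefore $\Lambda(\oo)=\mathbb Z\Psi$, the systems $\Psi$ and $\Phi'$ have the same rank, and Lemma \ref{lem-dim} applies to both $X_D$ and $X_S$. Choose a $T$-fixed point $(z_\lambda,z_\mu)\in X_D$ and put $d_\Theta(\lambda)=|\{\gamma\in\Theta:(\lambda,\gamma)<0\}|$. We get
\begin{equation}\label{ineq}
d_\Theta(\lambda)+d_\Theta(\mu)\geq|\Theta^+|+\rk\Theta
\end{equation}
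whenever $\Theta$ is a union of components of $\Psi$, or of $\Phi'$. In particular, neither $\lambda$ nor $\mu$ is orthogonal to any such component.

The $G^S$-variety $X_S$ is spherical, because the $S$-fixed points of a $B$-orbit form at most one $B^S$-orbit. Indeed, let $y$ and $by$ be $S$-fixed, with $b\in B$. The tori $S$ and $b^{-1}Sb$ of $B_y$ have the same image in $B/U$. By conjugacy of maximal tori in $(B_y)^0_\red$, there is $c\in B_y(k)$ such that $bc$ centralises $S$.

Suppose that a component $\Xi$ of $\Phi'$ is not contained in $\Psi$. The corresponding simple factor of $X_S$ occurs in Theorem \ref{theo-list}. In types $E_6$ and $E_7$ its dimension is at most $16+25<42$ and $27+42<70$ respectively, which contradicts \eqref{ineq}. So $\Xi$ is classical. Now $\Psi\cap\Xi$ is a proper closed subsystem of $\Xi$ of full rank, and there is none in type A. In the other types it is a sum of blocks supported on disjoint sets of standard coordinates. In type $C_m$ there are at least two blocks $C_a$. In type $D_m$ there are at least two blocks $D_a$, and in type $B_m$ there is at least one block $D_a$, always with $a\geq2$.

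On a block $D_a$, it is impossible that $\lambda$ is a spin weight while $\mu$ has at most one nonzero coordinate, or has all its coordinates of the same absolute value. Indeed, the left hand side of \eqref{ineq} would be at most
\begin{equation}\label{block}
\tbinom a2+\max\big(2a-2,\tbinom a2\big)<a^2.
\end{equation}

Assume (M), so that $\lambda$ restricts to a minuscule weight of $\Xi$.
\begin{itemize}
\item If $\Xi=C_m$ with $m\geq2$, this weight is some $\pm\e_i$, and it is orthogonal to a block.
\item If $\Xi=B_m$ with $m\geq3$, then $\lambda$ is a spin weight and $\mu$ has type $\{1\}$ or $\{m\}$. So \eqref{block} applies to any block $D_a$.
\item If $\Xi=D_m$ with $m\geq4$, normalise $(\lambda,\mu)$ as in Theorem \ref{theo-list}. If $\lambda$ has type $\{1\}$, it is orthogonal to a block. If it has type $\{m\}$, then either $\mu$ has at most three nonzero coordinates, or all its coordinates but at most one have the same absolute value. As there are at least two blocks, \eqref{block} applies to one of them.
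\end{itemize}
Each case is contradictory, so $\Psi=\Phi'$.

Assume (Q). Then $\Xi=B_m$ with $m\geq2$, and \eqref{ineq} reads $4m-2\geq m^2+m$. So $m=2$, and $\Psi\cap\Xi=D_2$ contains all the long roots of $\Xi$.
\end{proof}

\section{The extended weak order}\label{sec-weak}

In this section $X=G/P_1\times G/P_2$ is spherical, and $G$ is embedded diagonally in $G\times G$. For $\a\in\Delta$, let $A_\a=U_{-\a}$ and let $P_\a$ be the minimal parabolic subgroup generated by $B$ and $A_\a$. Let $\theta$ be the highest root and put
\[
\a_0=-\theta,\qquad A_{\a_0}=U_\theta\times\{1\},\qquad P_{\a_0}=A_{\a_0}B,\qquad \widetilde\Delta=\Delta\cup\{\a_0\}.
\]
Since $U_\theta$ is normal in $B$, the set $P_{\a_0}$ is a subgroup of $G\times G$. It acts on $P_{\a_0}/B\simeq\A^1\subset\p^1$ by affine transformations. Thus, for every $\a\in\widetilde\Delta$, the group $P_\a$ acts on a projective line, the stabiliser of the base point $o$ is $B$, and $B$ acts on the tangent line at $o$ with weight $-\a$.

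\begin{defi}
We say that $\a\in\widetilde\Delta$ \emph{raises} a $B$-orbit closure $Y$ if $Y$ is not $A_\a$-stable. Then $Y'=\overline{A_\a Y}=\overline{P_\a Y}$ is a $B$-orbit closure of dimension $\dim Y+1$. We call $A_\a\times Y\to Y'$ the \emph{raising map}.
\end{defi}

\begin{theo}\label{theo-bir}
In case {\rm(M)}, all raising maps are birational. In case {\rm(Q)}, this holds for every $\a\in\widetilde\Delta$ other than the short simple root $\a_n$.
\end{theo}

Let $\a$ raise $Y=\overline{Bx}$ and write $P=P_\a$. As in \cite{RS,Kn}, we study the image $K$ of $P_x$ in ${\rm Aut}(\p^1)={\rm PGL}_2$. If the group scheme $K$ fixes $o$, then $P_x=B_x$. In that case $P\times^BBx\to Px$ is an isomorphism and the raising map is birational.

In general $K$ has a dense orbit in $\p^1$, since $B$ has one in $Px$. The orbit $Ko$ is finite, since $\dim P_x=\dim B_x$. So $K^0_\red$ is nontrivial and fixes $o$. It is therefore either a torus, or it contains the unipotent radical of the stabiliser of $o$.

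In the next two lemmas, $X$ and $\a$ are as in Theorem \ref{theo-bir}.

\begin{lemm}\label{lem-torus}
If $K^0_\red$ is a torus, then $K$ is this torus or its normaliser.
\end{lemm}

\begin{proof}
Choose a coordinate $t$ on $\p^1$ such that the torus fixes $0$ and $\infty$. Write the point $t=1$ as $go$ with $g\in P$, and let $x'=g^{-1}x$. The stabiliser $K_1$ of this point in $K$ is finite. It is the image of $gB_{x'}g^{-1}$, and $B_{x'}$ acts in this way on the tangent line at $t=1$ with weight $-\a$. So a nonzero multiple of $\a$ lies in $\Lambda(Bx')$. By Proposition \ref{prop-sat}, so does $\a$. Hence $K_1$ acts trivially on this tangent line.

Suppose that $K$ is not reduced, so that ${\rm char}\,k=p>0$. Then ${\rm Lie}\,K$ contains a root space of the torus, and $K$ contains the Frobenius kernel of a root subgroup. Up to replacing $t$ by $1/t$, the group $K_1$ then contains the transformations $t\mapsto(1-b)t+b$ with $b^p=0$. These act nontrivially on the tangent line, a contradiction.
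\end{proof}

For $\a\in\Delta$, let $L=P/R_u(P)$, so that $[L,L]\simeq{\rm SL}_2$. Let $K_L$ and $B_L$ be the images of $P_x$ and $B$ in $L$.

\begin{lemm}\label{lem-diag}
Let $\a\in\Delta$ and suppose that $K$ does not fix $o$. Then $K$ fixes no point of $\p^1(k)$, and $K_L$ contains a nontrivial subgroup scheme of a maximal torus of $[L,L]$.
\end{lemm}

\begin{proof}
If $K^0_\red$ is a torus, then $K$ is its normaliser by Lemma \ref{lem-torus}. It has no fixed point, and the commutator subgroup of $K_L(k)$ contains a maximal torus of $[L,L]$.

Otherwise $o$ is the only point fixed by $K^0_\red$. So $K$ fixes no point, and we have $U_\a\subset K_L$ and $K_L(k)\subset B_L(k)$. As $K_L\not\subset B_L$, there are a local Artinian $k$-algebra $R$ and an element $u_{-\a}(\eta)b\in K_L(R)$, with $b\in B_L(R)$ and $\eta\neq0$ nilpotent. Conjugating $U_\a(R)$ by it, we see that $K_L(R)$ contains
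\[
u_{-\a}(\eta)u_\a(1)u_{-\a}(-\eta)=\begin{pmatrix}1-\eta&1\\-\eta^2&1+\eta\end{pmatrix}.
\]
Hence $K_L(R/\eta^2)$ contains ${\rm diag}(1-\eta,1+\eta)$, which is not the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-bir}]
If $\a=\a_0$, then $K$ fixes the point at infinity. So $K^0_\red$ is a torus, $K$ equals this torus by Lemma \ref{lem-torus}, and $K$ fixes $o$.

Let $\a\in\Delta$ and suppose that $K$ does not fix $o$. Write $x=(x_1,x_2)$. The stabiliser $P_{x_i}$ is an intersection of two parabolic subgroups. It is therefore smooth and generated by a maximal torus of $G$ and root subgroups, and its image in $L$ is parabolic. As $K$ fixes no point, this image is $L$. Thus every maximal torus of $P_{x_i}$ lies in a Levi subgroup of $P$ which fixes $x_i$.

By (D1), the subgroup given by Lemma \ref{lem-diag} lifts to a subgroup $D\neq1$ of $P_x$. Apply (D1) again, to the inverse image in $P_{x_2}$ of a maximal torus of $L$. This shows that $D$ lies in a maximal torus $T'$ of $P_{x_2}$. Let $L'\supset T'$ be the corresponding Levi subgroup of $P$ and let $H=[L',L']\simeq{\rm SL}_2$. Then $H$ fixes $x_2$, and $D\subset T'\cap H$.

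We claim that $H$ also fixes $x_1$. Embed $G/P_1$ in $\p(V)$, where $V$ is the minuscule representation in case (M) and $V=k^{2n+1}$ in case (Q). By our assumption on $\a$, the weights of $T'\cap H\simeq\G_m$ on $V$ lie in $\{0,\pm1\}$. So the zero weight space $V_0$ is fixed by $H$, and it equals $V^D$ because $D\neq1$.

Some Levi subgroup of $P$ fixes $x_1$. Hence $x_1=[gv]$, where $g\in R_u(P)$ and the line $[v]$ is $L'$-stable. In particular $v$ is a $T'$-eigenvector in $V_0$. The vector $gv-v$ involves only other $T'$-weights, so $gv$ has a nonzero component in $V_0$. Since $gv$ is a $D$-eigenvector, it lies in $V^D=V_0$. This proves the claim.

Therefore $H\subset P_x$ and $K={\rm PGL}_2$. This contradicts the finiteness of $Ko$.
\end{proof}

\section{Raising and singularities}\label{sec-sing}

In this section we compare the singularities of $Y$ and $Y'$. Sphericity plays no role.

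\begin{defi}
A point of a $k$-scheme $Y$ of finite type is \emph{mild} if its local ring has rational singularities (for ${\rm char}\,k=0$) or is $F$-rational (for ${\rm char}\,k>0$). We write $\Sigma(Y)$ for the set of points which are not mild, and call $Y$ mild if $\Sigma(Y)$ is empty.
\end{defi}

We use the following standard facts (see \cite{El}, \cite[Section 5.1]{KM}, \cite[Theorem 4.2]{HH} and \cite{Ve}). The set $\Sigma(Y)$ is closed and its formation commutes with smooth pull-back. Mild points are normal and Cohen--Macaulay. Smooth varieties and normal toric varieties are mild. A scheme is mild along a mild Cartier divisor.

A product of mild varieties is also mild. In positive characteristic this follows from the criterion of \cite{Ve}: if $Y$ is affine and Cohen--Macaulay, and smooth where a nonzero function $c$ does not vanish, then $Y$ is $F$-rational if and only if the trace $F^e_*(c\,\omega_Y)\to\omega_Y$ is surjective for $e\gg0$. On a product one takes $c=c_1\otimes c_2$.

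Let $Y$ be a variety of dimension $d$, with dualising complex $\omega^\bullet_Y$ and canonical sheaf $\omega_Y=h^{-d}(\omega_Y^\bullet)$. In characteristic $0$, let $\tau_Y$ be the image of the trace $\rho_*\omega_Z\to\omega_Y$ for a resolution $\rho:Z\to Y$. In positive characteristic, let $\tau_Y$ be the smallest such image among all alterations $\rho$, which exists by \cite[Theorem 3.2]{BST}. By Kempf's criterion \cite[Section 5.1]{KM} and by \cite[Corollary 3.6]{BST}, the set $\Sigma(Y)$ is the support of the coherent sheaf
\[
\mathcal E_Y=\omega_Y/\tau_Y\ \oplus\ \bigoplus_{j>-d}h^j(\omega_Y^\bullet).
\]

The cohomological part of the next proof follows \cite[Section 3]{Br2} and \cite[Section 3]{La}. What matters for us is that an action of $\G_a$ suffices.

\begin{prop}\label{prop-sweep}
Let $\G_a$ act on a mild projective variety $Y'$. Let $Y\subset Y'$ be a closed subvariety such that the action map $\G_a\times Y\to Y'$ is birational. Then $\Sigma(Y)$ is $\G_a$-stable.
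\end{prop}

\begin{proof}
Let $\Gamma\subset\p^1\times Y'$ be the closure of $\{(t,t\cdot y):t\in\G_a,\ y\in Y\}$. Over $\A^1$ it is isomorphic to $\A^1\times Y$. The projection $\pi:\Gamma\to Y'$ is birational, and $R^i\pi_*$ vanishes on coherent sheaves for $i\geq2$. We first prove that $\pi_*\mathcal E_\Gamma=0$.

Since $\oo_\Gamma$ is a quotient of $\oo_{\p^1\times Y'}$, we have $R^1\pi_*\oo_\Gamma=0$. As $Y'$ is normal, we get $R\pi_*\oo_\Gamma=\oo_{Y'}$. As $Y'$ is Cohen--Macaulay, duality gives $R\pi_*\omega^\bullet_\Gamma=\omega_{Y'}[d]$, where $d=\dim Y'$. The spectral sequence with terms $R^i\pi_*h^j(\omega_\Gamma^\bullet)$ has two columns, so it degenerates. Thus $\pi_*\omega_\Gamma=\omega_{Y'}$, and $\pi_*h^j(\omega^\bullet_\Gamma)=0$ for $j>-d$.

Let $\rho:Z\to\Gamma$ compute $\tau_\Gamma$. Using $\pi\rho$, we see that $\pi_*\tau_\Gamma$ contains $\tau_{Y'}=\omega_{Y'}$. Hence $\pi_*(\omega_\Gamma/\tau_\Gamma)$ embeds in $R^1\pi_*\tau_\Gamma$. By right exactness of $R^1\pi_*$ and the Leray spectral sequence, we have maps
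\begin{equation}\label{maps}
R^1\pi_*\tau_\Gamma\ \twoheadleftarrow\ R^1\pi_*(\rho_*\omega_Z)\ \hookrightarrow\ R^1(\pi\rho)_*\omega_Z.
\end{equation}
In characteristic $0$ the last sheaf vanishes, by the Grauert--Riemenschneider theorem. In positive characteristic there is an alteration $\sigma:Z'\to Z$ such that the trace $R^1(\pi\rho\sigma)_*\omega_{Z'}\to R^1(\pi\rho)_*\omega_Z$ is zero \cite[Lemma 5.2]{BST}. The map $\rho\sigma$ also computes $\tau_\Gamma$. Comparing \eqref{maps} for $Z'$ and $Z$, we see that the surjection onto $R^1\pi_*\tau_\Gamma$ given by $Z'$ is zero. In both cases $R^1\pi_*\tau_\Gamma=0$, and so $\pi_*\mathcal E_\Gamma=0$.

Let $C$ be an irreducible component of $\Sigma(\Gamma)$. The sections of $\mathcal E_\Gamma$ killed by the ideal of $C$ form a coherent $\oo_C$-module with support $C$ and with zero direct image. So $\pi|_C$ is not generically finite onto its image, which forces $C=\p^1\times\pi(C)$. Now let $y\in\Sigma(Y)$. Then $(0,y)\in\Sigma(\Gamma)$, hence $(t,y)\in\Sigma(\Gamma)$ for all $t\in\G_a$. This means that $(-t)\cdot y\in\Sigma(Y)$.
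\end{proof}

\section{Products of two odd quadrics}\label{sec-quad}

In this section we assume (Q) and treat the root $\a=\a_n=\e_n$ left out in Theorem \ref{theo-bir}. Let $V=k^{2n+1}$ have the ordered basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$ and the quadratic form $q(u)=u_0^2+\sum_{i>0}u_iu_{-i}$. The group $B$ preserves the span $F_i$ of the first $i$ basis vectors. The curve $P_\a/B$ is the conic $q=0$ in $\p(F_{n+2}/F_{n-1})$, with $o=[e_n]$.

For $1\leq j<n$, let $Y_j\subset X$ be the set of pairs $([u],[v])$ such that $u_{-i}=v_{-i}=0$ for $1\leq i<j$, and such that $u$ and $v$ are linearly dependent modulo $F_{n+1}$.

\begin{lemm}\label{lem-toric}
The variety $Y_j$ is irreducible of dimension $3n-j$, and it is mild.
\end{lemm}

\begin{proof}
Put $m=n-j+1\geq2$. Let $M$ be the variety of pairs $(b,b')$ of linearly dependent vectors in $k^m$. It is a normal toric variety of dimension $m+1$, smooth away from the origin, and the divisor $b_1b_2'=0$ on $M$ is reduced. Define $\mathcal C\subset M\times\A^{2m+2}\times\A^1$, with coordinates $(b,b';a,a',u_0,v_0;t)$, by
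\[
u_0^2+a_1b_1+t\sum_{i\neq1}a_ib_i=0,\qquad v_0^2+a_2'b_2'+t\sum_{i\neq2}a_i'b_i'=0.
\]
Let $\mathcal C_t$ be its fibre over $t$. The double cone over $Y_j$ in $V\times V$ is $(\mathcal C_1)_\red\times\A^{2j-2}$. Rescaling the $a_i$ and $a_i'$ identifies $\mathcal C\setminus\mathcal C_0$ with $\mathcal C_1\times\G_m$.

The scheme $\mathcal C$ is finite and flat over $M\times\A^{2m}\times\A^1$, so $\mathcal C_0$ is a Cohen--Macaulay Cartier divisor. Outside a subset of codimension $2$ of $M\times\A^{2m}$, the variety $M$ is smooth and at most one of $b_1,b_2'$ vanishes. If one does, it is a local coordinate on $M$, and its coefficient $a_1$ or $a_2'$ is nonzero. Over such points $\mathcal C_0$ is smooth, by the Jacobian criterion. So $\mathcal C_0$ is normal, and it is irreducible since it is a cone. Its equations are binomial, so it is toric and hence mild.

It follows that $\mathcal C$ is mild along $\mathcal C_0$. If the closed cone $\Sigma(\mathcal C_1)$ were nonempty, then $\Sigma(\mathcal C)$ would contain the whole $t$-axis, which meets $\mathcal C_0$. So $\mathcal C_1$ is mild. Being a normal cone, it is integral, and its dimension is $3m+1$. The assertions on $Y_j$ follow.
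\end{proof}

\begin{lemm}\label{lem-short}
If $\a_n$ raises $Y$ and the raising map is not birational, then $Y=Y_j$ for some $j$.
\end{lemm}

\begin{proof}
Let the dense orbit $\oo$ of $Y$ lie in $Bz_\lambda\times Bz_\mu$. The groups $U_\b$ with $(\lambda,\b)<0$ commute. So $\oo$ contains a point $x=(gz_\lambda,z_\mu)$ with $g\in\prod_{\b\in N}U_\b$, where
\[
N=\{\b\in\Phi^+:(\lambda,\b)<0,\ (\mu,\b)<0\}.
\]
Define $K$ as in Section \ref{sec-weak}. By assumption $K$ does not fix $o$. Also $U_{-\a}x\not\subset Y$, because $BU_{-\a}$ is dense in $P_\a$. If $\lambda$ or $\mu$ were $\e_n$, then a component of $x$ would project to $o$ in the conic, and $K$ would fix $o$. Therefore $U_{-\a}$ fixes $z_\lambda$ and $z_\mu$, and $g\neq1$.

Suppose that $\lambda\neq\mu$. Then $N=\{-\lambda-\mu\}$, and $\oo$ is dense in $Bz_\lambda\times Bz_\mu$. So $Y$ is a product of two $P_\a$-stable Schubert varieties, a contradiction.

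Suppose that $\lambda=\mu=-\e_n$. Then $x=([e_{-n}+ce_0-c^2e_n+f],[e_{-n}])$ with $f\in F_{n-1}$. The nontrivial group $K^0_\red$ fixes $o$ and the images in the conic of both components of $x$. This forces $c=0$, and then $U_{-\a}$ fixes $x$, a contradiction.

Hence $\lambda=\mu=\pm\e_j$ with $j<n$, and
\[
x=([e_{\pm j}+w-q(w)e_{\mp j}],[e_{\pm j}])\quad\text{with}\quad w\in V'=\scal{e_j,e_{-j}}^\perp.
\]
The Levi subgroup of the stabiliser of $z_\mu$ contains $U_{-\a}$, and it acts linearly on $w$ through $\G_m\times{\rm SO}(V')$. The orbit closures of its Borel subgroup in $V'$ are the subspaces $F_i\cap V'$, their reduced intersections with $q=0$ and, in characteristic $2$, the subspaces $(F_i\cap V')+ke_0$. Indeed, every nonzero vector can be brought to one of the forms $e_i$, $e_0$, $e_0+e_i$, $e_{-i}$, $e_{-i}+e_i$. All these closures are $U_{-\a}$-stable, except $F_n\cap V'$ and $F_{n+1}\cap V'$. So the orbit closure of $w$ is one of these two subspaces. In particular the root $\e_n-\lambda$ is positive, and $\lambda=-\e_j$.

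In the first case we may take $w=e_n$. Then $(P_\a)_x$ preserves $\scal{e_{-j},e_n}\cap F_{n+2}=ke_n$, so $K$ fixes $o$, a contradiction. In the second case $\oo\subset Y_j$ and $\dim\oo=\dim Bz_\mu+n=3n-j$. By Lemma \ref{lem-toric} we get $Y=Y_j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(i) is trivial. The $B$-orbit closures in $X$ are the products of orbit closures in the simple factors, so we may assume that $G$ is simple and simply connected. The implication (i)$\Rightarrow$(iii) is then given by Propositions \ref{prop-C} and \ref{prop-B} below.

Assume (iii), so that we are in case (M) or (Q). We prove that every $B$-orbit closure $Y$ is mild, by descending induction on $\dim Y$. If some raising map of $Y$ is not birational, then $Y$ is mild by Theorem \ref{theo-bir} and Lemmas \ref{lem-short} and \ref{lem-toric}.

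Otherwise, let $\a\in\widetilde\Delta$. If $Y$ is $A_\a$-stable, then so is $\Sigma(Y)$. If $\a$ raises $Y$ to $Y'$, then $Y'$ is mild by induction, and $\Sigma(Y)$ is $A_\a$-stable by Proposition \ref{prop-sweep}. Thus the stabiliser of $\Sigma(Y)$ in $G\times G$ contains $B$ and all the $A_\a$. In particular it contains the diagonal copy of $G$ and $U_\theta\times\{1\}$. The conjugates of $U_\theta$ generate $G$, so this stabiliser is $G\times G$, which acts transitively on $X$. Since $\Sigma(Y)$ misses the smooth points of $Y$, it is empty.
\end{proof}

A resolution $f:Z\to Y$ is \emph{rational} if $Rf_*\oo_Z=\oo_Y$ and $R^if_*\omega_Z=0$ for $i>0$. When $Y$ is Cohen--Macaulay, the second condition follows from the first by duality.

\begin{coro}\label{cor-res}
Let $X$ satisfy the conditions of Theorem \ref{main}. A $B$-orbit closure $Y\subset X$ has a rational resolution in each of the following cases.
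\begin{enumerate}[\rm(1)]
\item The characteristic is $0$, or lies outside a finite set depending only on the root system.
\item The group $G$ is simply laced, and $Y$ is obtained from a product of two Schubert varieties by successive raisings with roots in $\Delta$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) In characteristic $0$ this is part of Theorem \ref{main}. Over $\overline{\mathbb Q}$ there are finitely many pairs $(P_1,P_2)$ and finitely many orbits. Spread out orbit representatives, orbit closures and rational resolutions over a localised ring of integers. After inverting finitely many primes, the following hold in every geometric fibre: the orbits of the representatives cover $X$, their closures are the fibres of the given closures, and the resolutions remain rational resolutions.

(2) Start from a product of Bott--Samelson resolutions, as in \cite{AP}. If $Z\to Y$ is a $B$-equivariant rational resolution and $\a\in\Delta$ raises $Y$ to $Y'$, then so is $P_\a\times^BZ\to Y'$. Indeed, $P_\a\times^BY$ is a subvariety of $\p^1\times Y'$ whose projection $\pi$ to the normal variety $Y'$ is birational. So $R\pi_*\oo=\oo_{Y'}$, as in the proof of Proposition \ref{prop-sweep}.
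\end{proof}

\begin{rema}\label{rem-min}
For cominuscule pairs in simply laced type, (2) covers all orbit closures by \cite[Section 2]{AP}. This fails for other pairs. In type $D_5$ with $(I_1,I_2)=(\{4\},\{4,5\})$, take
\[
\lambda=\tfrac12(-1,-1,-1,1,1),\qquad\mu=(-1,-1,0,-1,-1),\qquad x=(u_\theta(1)z_\lambda,z_\mu).
\]
As $U_\theta$ is central in $U$, the points of $Bx$ with second component $z_\mu$ are the $(u_\theta(c)gz_\lambda,z_\mu)$, where $c\neq0$ and $g$ involves only positive roots $\b$ with $(\lambda,\b)<0\leq(\mu,\b)$. So $Bx$ is not a product of Schubert cells. The root $\a_2$ raises $\overline{Bx}$, because $U_{-\a_2}$ creates a coordinate along $\theta-\a_2$, which is negative on both $\lambda$ and $\mu$. The roots $\a_3$ and $\a_5$ raise it because $(\mu,\a_3)>0$ and $(\lambda,\a_5)>0$. The groups $U_{\pm\a_1}$ and $U_{\pm\a_4}$ fix $x$. Hence $Bx$ is minimal for the usual weak order.
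\end{rema}

\section{Examples of non normal closures}\label{sec-exa}

In this section we prove that each variety listed in Theorem \ref{main}(iii) contains a non normal orbit closure, in every characteristic. Since there are finitely many $B$-orbits, it is enough to find an irreducible, locally closed and $B$-stable subvariety which is not normal.

For $n=3$ the first statement is due to Achinger and Perrin \cite[Section 5]{AP}. We use symmetric matrices, where non normal orbit closures were found by Pin \cite{Pin}.

\begin{prop}\label{prop-C}
For $n\geq3$, the variety ${\rm LG}(n,2n)\times{\rm LG}(n,2n)$ contains a non normal $B$-orbit closure.
\end{prop}

\begin{proof}
The open Schubert cell $\Omega\subset{\rm LG}(n,2n)$ is an affine space under the vector space ${\rm Sym}_n$ of symmetric matrices. The difference map $\Omega\times\Omega\to{\rm Sym}_n$ is a trivial fibration. It is $B$-equivariant, where $B$ acts on ${\rm Sym}_n$ by triangular congruences. Order the basis so that the upper left principal minors $d_i$ are $B$-eigenvectors. The locus $d_1=d_3=0$ is the hypersurface
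\[
s_{22}s_{13}^2-2s_{23}s_{12}s_{13}+s_{33}s_{12}^2=0
\]
in the hyperplane $s_{11}=0$. This equation has degree one in $s_{22}$ with coprime coefficients, so it is irreducible. The hypersurface is singular along its divisor $s_{12}=s_{13}=0$. Its inverse image in $\Omega\times\Omega$ is the required subvariety.
\end{proof}

\begin{prop}\label{prop-B}
For $2\leq i\leq n-1$, the variety $\mathcal Q^{2n-1}\times{\rm OG}(i,2n+1)$ contains a non normal $B$-orbit closure.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec-quad} and write $(\ ,\ )$ for the polar form of $q$. Consider the pairs $([v],\Pi)$ with $F_{i-2}\subset\Pi$ and $v\in F_{i-2}^\perp\setminus F_{i-2}$. They form a $B$-equivariant affine bundle over the variety of pairs of an isotropic line and an isotropic plane in $F_{i-2}^\perp/F_{i-2}$. So we may assume that $i=2$ and $n\geq3$.

Let $F=F_{n-1}$ and let $E=F^\perp/F$, of dimension $3$. Define
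\[
Z=\{(a,w)\in E\times E:q(a)=(a,w)=0\}.
\]
The open subset $a\neq0$ is smooth and irreducible of dimension $4$, and its complement has dimension $3$. So $Z$ is an integral complete intersection. It is singular along the divisor $a=0$, hence not normal.

Let $Y$ be the set of pairs $([v],\Pi)\in X$ such that
\[
v\notin F^\perp,\qquad \Pi+F^\perp=kv+F^\perp,\qquad (v,\Pi\cap F^\perp)=0.
\]
It is locally closed and $B$-stable. Let $\widetilde Y\to Y$ be the bundle of bases $(u,a)$ of $\Pi$ with $a\in F^\perp$. Normalise $v$ by $v=u+w$ with $w\in F^\perp$. Then $\widetilde Y$ is the variety of triples $(u,a,w)\in V\times F^\perp\times F^\perp$ with $u\notin F^\perp$, $a\neq0$ and
\[
q(u)=0,\qquad q(a)=(a,w)=0,\qquad (u,a)=0,\qquad (u,w)+q(w)=0.
\]
The last two equations are affine in the $F$-components of $a$ and $w$, with nonzero linear part since $u\notin F^\perp$. The other equations do not involve these components. So $\widetilde Y$ is the open subset $a\neq0$ of an affine bundle over
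\[
\{u\in V\setminus F^\perp:q(u)=0\}\times Z.
\]
It meets every fibre, because $\dim(F\cap u^\perp)=n-2\geq1$. Hence $\widetilde Y$ is irreducible and not normal, and the same is true of $Y$.
\end{proof}

\end{document}
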